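\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sd}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pz}{\mathrm{P}_0}
\newcommand{\uloc}{\mathrm{ul}}

\begin{document}
\title[Boltzmann equation with random background]{Stability of random
non-decaying background perturbation for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 35Q20; 82C40; 35R60.}

\begin{abstract}
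We study the cutoff Boltzmann equation when the background Maxwellian carries
an independent random error of size $\eps$ in every unit cell of space. In a
periodic box of side $N$ we prove that, with probability at least
$1-N^3e^{-c/\eps^2}$, the solution is global and relaxes uniformly in space at
the almost optimal rate $t^{-3/4+}$ up to the diffusive time $N^2$. The errors
may thus be of order $(\log N)^{-1/2}$, where the deterministic theory asks for
a negative power of $N$. In the whole space we obtain global, statistically
homogeneous solutions that relax at the same uniform rate, after redrawing the
errors in a fraction $e^{-c/\eps^2}$ of the cells and subtracting an equally
small term that is constant in space. Their initial perturbations do not decay
at infinity. The proof combines a square-summed sensitivity estimate for a
truncated equation, concentration of measure, and a multiscale resampling.
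\end{abstract}

\keywords{Boltzmann equation, Maxwellian states, Stability, Random data,
Non-decaying perturbations.}
\maketitle

\section{Introduction}

\subsection{The model}

We consider the Boltzmann equation
\begin{equation}\label{boltz}
\partial_tF+\xi\cdot\nabla_xF=Q(F,F),\qquad
(t,x,\xi)\in\R^+\times\T_N\times\R^3 .
\end{equation}
Here $\T_N=(\R/N\Z)^3$ for a positive integer $N$, and $\T_\infty=\R^3$. The
collision operator is
\[
Q(F,G)=\frac12\int_{\R^3\times S^2}|\xi-\xi_*|^\gamma B(\vartheta)
\{F'_*G'+G'_*F'-F_*G-FG_*\}\,d\xi_*d\omega ,
\]
with $\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega$,
$\xi'_*=\xi_*+[(\xi-\xi_*)\cdot\omega]\omega$, and $\vartheta$ the angle between
$\xi-\xi_*$ and $\omega$. We assume $0\le\gamma\le1$ and Grad's cutoff
$0<B(\vartheta)\le C|\cos\vartheta|$. Let $\M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. With
$F=\M+\sqrt\M f$, the equation becomes
\begin{equation}\label{nonlinear}
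\partial_tf+\xi\cdot\nabla_xf=\mathcal Lf+\Gamma(f,f),\qquad f(0)=f_0,
\end{equation}
where $\mathcal Lf=2\M^{-1/2}Q(\M,\sqrt\M f)$ and
$\Gamma(f,g)=\M^{-1/2}Q(\sqrt\M f,\sqrt\M g)$.

Lin, Wang and Wu \cite{LWW} pointed out that the density, velocity and
temperature of the background are known only up to measurement errors. They
added the same localized perturbation to two different constant Maxwellians,
and showed that the two responses differ by $O((1+t)^{-1})$ in $L^\infty_x$,
with a constant proportional to the error. In their setting the error is the
same at every point, so the erroneous background is again an equilibrium. An
error that changes from place to place sets the background itself in motion,
and even its global existence is then in doubt. We ask:
\begin{enumerate}
\item Is the Maxwellian stable under small errors that are spread over the
entire gas, however large its volume?
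\item How much do such errors change the response to a localized perturbation?
\end{enumerate}

We model the errors as follows. Let $X=(X_n)$ be independent, identically
distributed (i.i.d.) random elements of a standard Borel space, indexed by the
integer points of $\T_N$. Fix an integer $r\ge0$, assume $N>2r$, and set
\begin{equation}\label{data}
f_0[X](n+y,\xi)=\Psi\big((X_{n+i})_{|i|_\infty\le r},\,y,\,\xi\big),
\qquad y\in[0,1)^3 ,
\end{equation}
where $\Psi$ is a Borel function. For a fixed $\theta\in(0,1/4)$ we assume
\begin{equation}\label{hyp}
|\Psi|\le\eps e^{-\theta|\xi|^2},\qquad
\E\int_{[0,1)^3}\int_{\R^3}(1,\xi,|\xi|^2)\sqrt\M\,f_0[X]\,d\xi\,dx=0 .
\end{equation}
Nothing else is required of the law of $X_n$, and no regularity is required of
$\Psi$. The second condition in \eqref{hyp} says that the reference state is
the Maxwellian with the expected mass, momentum and energy. A systematic error,
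as in \cite{LWW}, is therefore included in the choice of $\M$. In the basic
example, $F(0)$ is on each unit cell a Maxwellian with i.i.d.\ density, velocity
and temperature. Taking $r\ge1$ allows these fields to be smooth and locally
correlated.

The stability theory of Maxwellians started with Ukai \cite{U} on a fixed
torus. In the whole space it rests on some integrability of $f_0$ in $x$; see
\cite{Guo04,UY,LY}, \cite{DHWY} for large oscillations with small integral
norms, and \cite{CSZ} for the optimal Sobolev regularity. In a large box,
smallness in $L^2$ restricts the data \eqref{data} to $\eps\lesssim N^{-3/2}$,
and the Navier--Stokes scaling of \cite{BU} concerns amplitudes of order
$N^{-1}$. A stability theory for merely bounded perturbations is available for
some reaction-diffusion systems \cite{AdR}, but systems of viscous conservation
laws present serious obstacles to it \cite[Section 6.1]{A}. Random data have
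been used to lower the regularity needed for wave and fluid equations
\cite{BT,NPS}, and homogeneous statistical solutions of the Navier--Stokes
equations exist in a weak sense \cite{VF}. We know of no earlier global
stability result for the Boltzmann equation that covers \eqref{data} in $\R^3$,
or in boxes of size superpolynomial in $1/\eps$.

\subsection{Notations}

Functions on $\T_N$ are identified with periodic functions on $\R^3$. All
functions are Borel and defined everywhere, and $L^\infty$ norms are true
suprema. Put $w(\xi)=e^{\theta|\xi|^2}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$,
and $I_z=z+[0,1)^3$ for $z\in\Z^3$. We write $\|u\|_{L^2}$ for the norm of
$L^2(\T_N\times\R^3)$, and
\[
\|u\|_p=\sup_\xi w(\xi)\,|u(\cdot,\xi)|_{L^p(\T_N)}\quad(p=2,\infty),\qquad
\|u\|_{\uloc}=\sup_z\|u\|_{L^2(I_z\times\R^3)} .
\]
Time decay is measured by
\[
\tau=\tau(t)=\min\{1+t,N^2\}.
\]
Note that $\tau(t)/\tau(s)\le(1+t)/(1+s)\le1+t-s$ for $s\le t$. For functions
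of $(t,x,\xi)$ and integers $m\ge0$ we define
\[
\|u\|_\X=\sup_{t\ge0}\big(\|u(t)\|_2+\tau^{3/4}\|u(t)\|_\infty\big),\qquad
Z_{m,z}(u)=\|u\|_{L^2((m,m+1)\times I_z\times\R^3)} .
\]
The solution operator of $\partial_tu+\xi\cdot\nabla_xu=\mathcal Lu$ is $\G^t$,
and $\G*g=\int_0^t\G^{t-s}g(s)\,ds$. Solutions are always mild solutions, that
is, the equation is integrated along characteristics.

We fix once and for all
\[
\tfrac{11}{16}\le\alpha<\tfrac34,\qquad \kappa=\tfrac34-\alpha .
\]
The constants $c,C>0$, and those implied by $\lesssim$, depend only on
$\alpha,\theta,r$ and the collision kernel. In particular they do not depend on
$N$, on $\Psi$, or on the law of $X_n$.

\subsection{Heuristics and a toy model}

This subsection serves only as motivation. At large scales \eqref{nonlinear}
resembles a viscous acoustic system with a quadratic flux,
\[
\partial_th+\sum_{i=1}^3A_i\partial_{x_i}h-\Delta h=\nabla_x\cdot q(h).
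\]
Its Green's function $G$ contains a heat kernel and a spherical sound wave of
radius $\sim t$, width $\sqrt t$ and height $t^{-2}$; see \cite{HZ} for fluids
and \cite{LY} for the Boltzmann equation. Hence
\[
|G(t)|_{L^1_x}\sim t^{1/2},\qquad |\nabla_xG(t)|_{L^1_x}\sim1,\qquad
|G(t)|_{L^2_x}\sim t^{-3/4}.
\]
By the first relation, a bounded perturbation can grow without bound already at
the linear level, because sound waves focus. By the third, independent centered
errors of size $\eps$ typically decay like $\eps t^{-3/4}$.

The second relation is the nonlinear difficulty. During the first unit of time
the flux $q(h)$ has size $\eps^2$ everywhere. If we estimate its later effect by
absolute values, we get $O(\eps^2)$ with no decay, and the bound for the next
iterate grows linearly in time. So it does not suffice to split the solution
into a random linear part and a deterministic remainder. Cancellation must be
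found in the nonlinear solution itself.

\subsection{Main theorems and idea of proof}

In the following statements we assume
\begin{equation}\label{small}
0<\lambda_0\eps\le\delta\le\delta_0 ,
\end{equation}
where $\lambda_0$ is a large constant and $\delta_0$ is a small one, both
depending only on $\alpha,\theta,r$ and the collision kernel. We write
$\lambda=\delta/\eps$.

\begin{theorem}[Large boxes]\label{thm-box}
Let $2r<N<\infty$ and assume \eqref{hyp}, \eqref{small}. There is an event
$\mathcal G$ with
\[
\Prob(\mathcal G)\ge1-N^3e^{-c\delta^2/\eps^2}
\]
on which \eqref{nonlinear} with initial datum $f_0[X]$ has a global solution
satisfying
\begin{equation}\label{decay}
\|f(t)\|_\infty\le\delta\,\tau(t)^{-\alpha}\qquad\text{for all }t\ge0 .
\end{equation}
Moreover, if $\M_b$ is the constant Maxwellian with the total mass, momentum and
energy of $F(0)$, then on $\mathcal G$
\begin{equation}\label{expdecay}
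\big\|(F(t)-\M_b)/\sqrt\M\big\|_\infty\le C\delta Ne^{-ct/N^2},
\end{equation}
and for all $t$ and $z$
\begin{equation}\label{linapprox}
\Big(\E\,\mathbf 1_{\mathcal G}\,
\big\|f(t)-\G^tf_0[X]\big\|^2_{L^2(I_z\times\R^3)}\Big)^{1/2}
\le C\delta^2\tau(t)^{-\alpha-1/16}.
\end{equation}
\end{theorem}

\begin{theorem}[The whole space]\label{thm-space}
Let $N=\infty$ and assume \eqref{hyp}, \eqref{small}. There exist a
configuration $\widetilde X=(\widetilde X_n)_{n\in\Z^3}$, defined on an
extension of the probability space, and a deterministic function $\psi(\xi)$
supported in $|\xi|\le1$, with the following properties. The law of
$(X,\widetilde X)$ is invariant under integer translations,
\[
\Prob(\widetilde X_n\ne X_n)\le e^{-c\delta^2/\eps^2},\qquad
\|\psi\|_\infty\le\eps\,e^{-c\delta^2/\eps^2},
\]
and almost surely \eqref{nonlinear} with initial datum $f_0[\widetilde X]-\psi$
has a global solution satisfying
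\[
\sup_{x\in\R^3,\ \xi\in\R^3}e^{\theta|\xi|^2}|f(t,x,\xi)|
\le\delta(1+t)^{-\alpha}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

These solutions are unique among small solutions, and $F\ge0$ whenever
$\M+\sqrt\M\,\Psi\ge0$. The next theorem answers the second question for the
backgrounds just constructed.

\begin{theorem}\label{thm-response}
Let $N\le\infty$, and let $f$ solve \eqref{nonlinear} and satisfy \eqref{decay}
with $\delta\le\delta_0$. Let $\eps_1=\|h_0\|_2+\|h_0\|_\infty\le\delta_0$. Then
\eqref{nonlinear} has global solutions $h^a$ and $f+h^b$ with initial data $h_0$
and $f(0)+h_0$. They satisfy $\|h^a\|_\X+\|h^b\|_\X\le C\eps_1$ and
\[
\|(h^b-h^a)(t)\|_2\le C\delta\eps_1\tau^{1/2-\alpha},\qquad
\|(h^b-h^a)(t)\|_\infty\le C\delta\eps_1\tau^{-\alpha-1/16}.
\]
\end{theorem}

Some restriction on $N$ in Theorem \ref{thm-box}, and some modification of the
data in Theorem \ref{thm-space}, cannot be avoided if \eqref{decay} is to hold.

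\begin{proposition}\label{prop-nec}
Assume \eqref{small}, and let $F(0)=(1+\eps X_n)\M$ on $I_n$, where the $X_n$
are independent symmetric signs. If $\exp(C\lambda^9)\le N\le\infty$, then
outside an event of probability at most $e^{-N}$ no solution satisfies
\eqref{decay}.
\end{proposition}

\begin{remark}
With $\delta=\delta_0$, Theorem \ref{thm-box} applies with high probability as
soon as $\eps\le c(\log N)^{-1/2}$. The exponent $3/4$ cannot be exceeded: in the
example of Proposition \ref{prop-nec}, the conserved mean density differs from
$1$ by an amount of order $\eps N^{-3/2}=\eps\,\tau(N^2)^{-3/4}$. For
$\alpha>11/16$, the nonlinear correction in \eqref{linapprox} decays faster than
$\tau^{-3/4}$.
\end{remark}

\begin{remark}
For a constant error, the bound of \cite{LWW} on the change in the response is
slower by a factor $t^{1/2}$ than the bound on the response itself. For random
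errors and $\alpha>11/16$, Theorem \ref{thm-response} gives a bound that is
faster than the one on the response, in the class $L^2_x\cap L^\infty_x$.
\end{remark}

\begin{remark}
We do not prove global existence in $\R^3$ for the unmodified field $f_0[X]$.
That field almost surely contains every finite pattern of positive probability,
which in general includes coherent flows of arbitrarily large Reynolds number.
Theorem \ref{thm-space} shows that all obstructions are removed by an
exponentially small change of the data per unit volume.
\end{remark}

We now describe the proof. Inside $\Gamma$ we truncate $f$ at the level
$\delta\tau^{-\alpha}/w$ that we hope to establish. The truncated equation is
globally solvable for all bounded data, commutes with translations, and keeps
the conservation laws. The expectation of its solution is therefore periodic
with zero conserved quantities, and it decays quickly.

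To control the fluctuation, let $h_n$ be the change of the solution when $X_n$
alone is changed. Our main estimate is the deterministic bound
\[
\sum_n|w\,h_n(t,x,\xi)|^2\lesssim\eps^2\tau^{-3/2}.
\]
It is the nonlinear counterpart of $|G(t)|_{L^2_x}\sim t^{-3/4}$. Each $h_n$
solves a different linear equation, and absolute values lose too much. We
instead estimate $\sum_nc_nh_n$ for $c$ in the unit ball of $\ell^2$, and bound
the quadratic remainder by the square function itself. A concentration
inequality of Boucheron, Lugosi and Massart \cite{BLM} then shows that the
truncation is unlikely ever to be active. The use of such sensitivity bounds to
obtain decay from stationary randomness is borrowed from stochastic
homogenization \cite{GNO}.

In $\R^3$ unlikely events occur infinitely often, at every time scale. We remove
them one scale at a time by a local resampling, adapted from the distributed
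algorithm of Fischer and Ghaffari \cite{FG} for the Lov\'asz local lemma. Each
resampling correlates the errors and shifts their mean. We therefore prove the
concentration estimate for every correlation length, with a polynomial loss, and
restore the mean at each step. This is the origin of $\psi$.

\subsection{Organization of the paper}

Section \ref{sec-det} contains the deterministic estimates for the linearized
and the truncated equations, all uniform in $N$. The main results are proved in
Section \ref{sec-proof}. The resampling lemma is proved in Appendix
\ref{sec-app}.

\section{Results for the problem around $\M$}\label{sec-det}

\subsection{Basic estimates for $\mathcal L$ and $\Gamma$}

Let $\Pz$ be the orthogonal projection of $L^2_\xi$ onto
$\operatorname{Ker}\mathcal L=\operatorname{span}\{1,\xi,|\xi|^2\}\sqrt\M$, and
let $\chi_0,\dots,\chi_4$ be an orthonormal basis of this space. As usual
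$\mathcal L=-\nu(\xi)+K$, where $K$ has a kernel $k(\xi,\xi_*)$. We use the
following known facts. The first part is due to Grad \cite{Grad} and, with
weights, to Guo \cite[Lemma 3]{Guo10}. The second comes from the spectral
analysis in \cite{EP,U}; see also \cite{UY} and \cite[Section 2.2]{LWW}.

\begin{lemma}\label{lem-basic}
We have $\nu_0\langle\xi\rangle^\gamma\le\nu\le\nu_1\langle\xi\rangle^\gamma$
with $\nu_0>0$, and
\begin{equation}\label{kernel}
|k|\lesssim|\xi-\xi_*|^{-1},\qquad
\int|k(\xi,\xi_*)|\,e^{3|\xi-\xi_*|}\Big(1+\frac{w(\xi)}{w(\xi_*)}\Big)d\xi_*
\lesssim\langle\xi\rangle^{-1}.
\end{equation}
In the operator norm of $L^2_\xi$, the semigroup
$\widehat\G(t,\eta)=e^{t(-i\xi\cdot\eta+\mathcal L)}$ satisfies
\begin{equation}\label{spectral}
\|\widehat\G(t,\eta)\|\lesssim e^{-ct\min\{|\eta|^2,1\}},\qquad
\|\widehat\G(t,\eta)(\mathrm{Id}-\Pz)\|
\lesssim\mathbf 1_{|\eta|\le1}|\eta|e^{-c|\eta|^2t}+e^{-ct}.
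\end{equation}
\end{lemma}

For a function $P(x,\xi_1,\xi_2)$ define
\[
\Gamma[P]=\frac12\int|\xi-\xi_*|^\gamma B\sqrt{\M(\xi_*)}\,
\{P(\xi',\xi'_*)+P(\xi'_*,\xi')-P(\xi,\xi_*)-P(\xi_*,\xi)\}\,d\xi_*d\omega ,
\]
so that $\Gamma(f,g)=\Gamma[f\otimes g]=\Gamma(g,f)$. The collision invariants
give $\Pz\Gamma[P]=0$. Since $w(\xi)\le w(\xi)w(\xi_*)=w(\xi')w(\xi'_*)$,
Minkowski's inequality gives, for $p=2,\infty$,
\begin{equation}\label{Gamma}
\begin{gathered}
\|\nu^{-1}\Gamma[P]\|_p\lesssim
\sup_{\xi_1,\xi_2}w(\xi_1)w(\xi_2)\,|P(\cdot,\xi_1,\xi_2)|_{L^p_x},\\
\|\nu^{-1}\Gamma(f,g)\|_p\lesssim\|f\|_\infty\|g\|_p .
\end{gathered}
\end{equation}

Let $\Sd^tu_0=e^{-\nu t}u_0(x-t\xi,\xi)$ be the damped transport operator. The
function $u=\G^tu_0+\G*g$ is the solution of
\begin{equation}\label{mild}
u=\Sd^tu_0+\Sd*(Ku+g).
\end{equation}
Since $\int_0^t\nu e^{-\nu s}ds\le1$, iteration of \eqref{mild} shows that for a
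large constant $\beta$
\begin{equation}\label{crude}
\sup_{t\le T}e^{-\beta t}\|u\|_p\le
2\|u_0\|_p+2\sup_{t\le T}e^{-\beta t}\|\nu^{-1}g\|_p,\qquad p=2,\infty .
\end{equation}
By \eqref{Gamma} and \eqref{crude}, solutions of \eqref{nonlinear} with
$\sup_t\|f\|_\infty$ below a fixed constant are unique. For such solutions
$F(0)\ge0$ implies $F\ge0$. Indeed, the usual positivity preserving iteration
(see \cite{Guo10}) converges on short time intervals by \eqref{kernel} and the
bound \eqref{Gamma} for the gain and loss terms, and it needs no decay in $x$.

\subsection{Refined estimates for the linearized Boltzmann equation}

\begin{lemma}\label{lem-L2}
Let $1\le N\le\infty$ and $u_0\in L^2(\T_N\times\R^3)$. Then
\begin{equation}\label{L2a}
\|\G^tu_0\|_{L^2}+\tau^{3/4}\|\G^tu_0\|_{\uloc}\lesssim\|u_0\|_{L^2}.
\end{equation}
If $\Pz u_0=0$, then
\begin{equation}\label{L2b}
(1+t)^{1/2}\|\G^tu_0\|_{L^2}+(1+t)^{5/4}\|\G^tu_0\|_{\uloc}
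\lesssim e^{-ct/N^2}\|u_0\|_{L^2}.
\end{equation}
If $N<\infty$ and $\int_{\T_N}\Pz u_0\,dx=0$, then
\begin{equation}\label{L2c}
\|\G^tu_0\|_{L^2}\lesssim e^{-ct/N^2}\|u_0\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Nonzero frequencies satisfy $|\eta|\ge2\pi/N$, so the $L^2$ bounds follow from
\eqref{spectral} and Plancherel's theorem. Frequencies $|\eta|>1$ contribute
$O(e^{-ct})\|u_0\|_{L^2}$ to every norm. We bound the remaining part in
$L^\infty_xL^2_\xi$ by the Cauchy--Schwarz inequality in $\eta$. The zero mode
gives a factor $N^{-3/2}$, or $N^{-3/2}e^{-ct}$ if $\Pz u_0=0$. There are
$O(N^3\rho^3)$ nonzero frequencies with $|\eta|\le\rho$, so
\[
N^{-3}\sum_{0<|\eta|\le1}|\eta|^{2j}e^{-2c|\eta|^2t}
\lesssim(1+t)^{-3/2-j}e^{-c't/N^2},\qquad j=0,1 .
\]
For $N=\infty$ the sums are replaced by integrals.
\end{proof}

The next lemma turns local $L^2$ bounds into weighted pointwise bounds. It is a
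uniformly local form of the $L^2$--$L^\infty$ argument of \cite{Guo10}.

\begin{lemma}\label{lem-up}
Let $b>0$ be nonincreasing, with $b(0)=1$ and
$b(s)\lesssim e^{\nu_0(t-s)/2}b(t)$ for $s\le t$. Let $u=\G^tu_0+\G*g$, let
$T<\infty$, and write $[u]_p=\sup_{t\le T}\|u(t)\|_p/b(t)$. Then, uniformly in
$T$,
\begin{align}
[u]_2&\lesssim\|u_0\|_2+[\nu^{-1}g]_2+\sup_{t\le T}\|u(t)\|_{L^2}/b(t),
\label{up2}\\
[u]_\infty&\lesssim\|u_0\|_\infty+[\nu^{-1}g]_\infty
+\sup_{m\le T,\,z}Z_{m,z}(u)/b(m).\label{upinf}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{crude}, the left sides are finite when the right sides are. Given
$\zeta>0$, write $K=K'+K''$, where the kernel of $K'$ is the restriction of $k$
to $\{|\xi|,|\xi_*|\le R,\ |\xi-\xi_*|\ge1/R\}$. By \eqref{kernel} this kernel is
bounded, and $\|K''u\|_p\le\zeta\|u\|_p$ if $R$ is large. Then \eqref{mild} reads
$u=v+\Sd*K'u$, where $v=\Sd^tu_0+\Sd*(g+K''u)$ satisfies
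\[
[v]_p+[\Sd*K'v]_p\lesssim\|u_0\|_p+[\nu^{-1}g]_p+\zeta[u]_p
\]
with a constant independent of $R$. We fix $\zeta$ small enough to absorb the
last term; this fixes $R$. Since $\|K'u\|_2\lesssim\|u\|_{L^2}$, we obtain
\eqref{up2}.

For \eqref{upinf} we iterate once more:
$u=v+\Sd*K'v+\Sd*K'(\Sd*K'u)$. The last term, multiplied by $w$, is at most
\[
C\int_0^t\!\!\int_0^se^{-\nu_0(t-s')}\int_{|\xi_1|,|\xi_2|\le R}
\big|u\big(s',y_s-(s-s')\xi_1,\xi_2\big)\big|\,d\xi_1d\xi_2\,ds'ds,
\qquad y_s=x-(t-s)\xi .
\]
The region $s-s'\le\zeta'$ contributes $C\zeta'b(t)[u]_\infty$, which is absorbed
for a small fixed $\zeta'$. In the other region, fix $s$, restrict $s'$ to
$(m,m+1)$, and substitute $y=y_s-(s-s')\xi_1$. Then $d\xi_1\le(\zeta')^{-3}dy$,
and $y$ stays in a ball that meets $O((1+t-m)^3)$ unit cells. As $s$ ranges over
$(m,t)$, this region contributes at most
\[
C\sum_{m\le t}e^{-\nu_0(t-m)}(1+t-m)^4\sup_zZ_{m,z}(u)
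\lesssim b(t)\sup_{m\le T,\,z}Z_{m,z}(u)/b(m).\qedhere
\]
\end{proof}

We also need a rough substitute for finite speed of propagation.

\begin{lemma}\label{lem-loc}
Let $T\ge1$, and let $h$ solve
$\partial_th+\xi\cdot\nabla_xh=\mathcal Lh+\Gamma(g_1,g_2)$ on
$[0,T]\times\R^3\times\R^3$. Assume that $e^{2|\xi|}h$ is bounded,
$\|g_1(t)\|_\infty\le4\delta_0$, and $|g_2|\le|h|$. There is a constant $C_1\ge1$
such that, if $h(0)=0$ for $|x-z|<R$, then
\[
\sup_{t\le T}\|h(t)\|_{L^2(I_z\times\R^3)}
\lesssim e^{C_1T-R/T}\|\nu^{-1}h(0)\|_\infty .
\]
\end{lemma}

\begin{proof}
The weight $W=\exp\big(2|\xi|-|x-z+(T-t)\xi|/T\big)$ is constant along
characteristics, and $\log W$ is $3$-Lipschitz in $\xi$. Let $A(t)$ be the
supremum of $W|h|$ up to time $t$. By \eqref{kernel}, $W|Kh|\lesssim A$. Each of
the four terms of $\Gamma(g_1,g_2)$ contains a product $g_1(\xi_1)g_2(\xi_2)$
with $\xi_1+\xi_2=\xi+\xi_*$. Thus $|\xi-\xi_2|\le|\xi_1|+|\xi_*|$, and
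\[
W(\xi)|g_1(\xi_1)g_2(\xi_2)|\le4\delta_0w(\xi_1)^{-1}e^{3|\xi_1|+3|\xi_*|}A
\lesssim\delta_0e^{3|\xi_*|}A .
\]
It follows that $W|\Gamma(g_1,g_2)|\lesssim\delta_0\nu A$. Now \eqref{mild} gives
$A(t)\le A(0)+C\int_0^tA\,ds+C\delta_0A(t)$, and so $A(T)\le2e^{C_1T}A(0)$.
Finally, $W\le e^{3|\xi|-R/T}$ where $t=0$ and $|x-z|\ge R$, while
$W\ge e^{|\xi|-2}$ for $x\in I_z$.
\end{proof}

From now on
\[
R_t=(C_1+1)(1+t)^2 .
\]
With $T=1+t$ and $R=R_t$, the factor in Lemma \ref{lem-loc} is $e^{-(1+t)}$.
Suppose that $\Pz u_0=0$. Regard $u_0$ as a function on $\R^3$ and split it along
the sphere $|x-z|=R_t$. Applying \eqref{L2b} with $N=\infty$ to the inner part and
Lemma \ref{lem-loc} to the outer part, we find
\begin{equation}\label{growth}
\|\G^tu_0\|_{\uloc}\lesssim\big((1+t)^{-5/4}R_t^{3/2}+1\big)\|\nu^{-1}u_0\|_\infty
\lesssim(1+t)^{7/4}\|\nu^{-1}u_0\|_\infty .
\end{equation}

\begin{proposition}\label{prop-lin}
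We have $\|\G^tu_0\|_\X\lesssim\|u_0\|_2+\|u_0\|_\infty$. If $\Pz g=0$ and
$A=\|\tau^\alpha\nu^{-1}g\|_\X<\infty$, then
\begin{equation}\label{duh}
\|\G*g\|_2\lesssim A\tau^{1/2-\alpha},\qquad
\|\G*g\|_\infty\lesssim A\tau^{-\alpha-1/16}.
\end{equation}
In particular $\|\G*g\|_\X\lesssim A$.
\end{proposition}

\begin{proof}
The first bound follows from \eqref{L2a} and Lemma \ref{lem-up}. By the same
lemma, it is enough to prove \eqref{duh} with the norms $L^2$ and $\uloc$ on the
left. Note that $\int_0^t\tau(s)^{-\alpha}ds\lesssim(1+t)\tau(t)^{-\alpha}$, and
that $\tau(s)\ge\tau(t)/2$ for $s\ge t/2$. Splitting the time integral at $t/2$
and using \eqref{L2b},
\[
\|\G*g\|_{L^2}\lesssim A\tau^{-\alpha}\Big((1+t)^{1/2}e^{-ct/(2N^2)}
+\int_0^t(1+s)^{-1/2}e^{-cs/N^2}ds\Big)\lesssim A\tau^{1/2-\alpha}.
\]
For the local norm we use \eqref{L2b} on $(0,t/2)$, and the better of \eqref{L2b}
and \eqref{growth} on $(t/2,t)$:
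\[
\|\G*g\|_{\uloc}\lesssim A\tau^{-\alpha}\Big((1+t)^{-1/4}
+\int_0^\infty\min\big\{(1+s)^{-5/4},\,(1+s)^{7/4}\tau(t)^{-3/4}\big\}ds\Big).
\]
The two expressions in the minimum agree at $1+s=\tau(t)^{1/4}$, so the integral
is $O(\tau^{-1/16})$. The last assertion holds because $\alpha\ge11/16$.
\end{proof}

\subsection{Estimates for a truncated equation}

Fix a smooth function $\phi$ on $\R$ with $\phi(y)=y$ for $|y|\le1$,
$|\phi|\le2$, $|\phi'|\le1$ and $\phi''$ bounded. Set
\[
a(t)=\delta\tau^{-\alpha},\qquad \Pi f=\frac aw\,\phi\Big(\frac{wf}a\Big),\qquad
\mathcal N(f)=\Gamma(\Pi f,\Pi f),
\]
and consider
\begin{equation}\label{trunc}
f=\G^tf_0+\G*\mathcal N(f).
\end{equation}
For all $f$ and $f'$ we have $\|\Pi f\|_\infty\le2a$, $|\Pi f-\Pi f'|\le|f-f'|$,
and
\begin{equation}\label{Nprop}
\begin{gathered}
\Pz\mathcal N(f)=0,\qquad
\|\nu^{-1}\mathcal N(f)\|_\infty\lesssim\delta^2\tau^{-2\alpha},\\
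\mathcal N(f)-\mathcal N(f')=\Gamma(\Pi f+\Pi f',\,\Pi f-\Pi f').
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-trunc}
If $\|f_0\|_\infty<\infty$, then \eqref{trunc} has a unique global solution
$f=\mathcal Tf_0$ with $\|f(t)\|_\infty$ locally bounded. The map $\mathcal T$
commutes with translations, preserves joint measurability in parameters, and
satisfies
\begin{equation}\label{lip}
\|\mathcal Tf_0-\mathcal Tf_0'\|_\X\lesssim\|f_0-f_0'\|_2+\|f_0-f_0'\|_\infty .
\end{equation}
Lemma \ref{lem-loc} applies to $h=\mathcal Tf_0-\mathcal Tf_0'$.
\end{lemma}

\begin{proof}
By \eqref{Gamma}, \eqref{crude} and \eqref{Nprop}, the right side of
\eqref{trunc} is a contraction in the norm $\sup_te^{-\beta t}\|f\|_\infty$. This
gives existence and uniqueness, and the Picard iterates starting from $0$ are
measurable and commute with translations. By Proposition \ref{prop-lin}, the
differences $h^j$ of the iterates for $f_0$ and $f_0'$ satisfy
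\[
\|h^{j+1}\|_\X\le C\big(\|f_0-f_0'\|_2+\|f_0-f_0'\|_\infty\big)
+C\delta\|h^j\|_\X .
\]
Induction and Fatou's lemma give \eqref{lip}. The last assertion follows from
\eqref{Nprop}.
\end{proof}

Whether the truncation is active can be tested on local averages. With a small
constant $c_*$, fixed in the next proof, define
\[
Y_{m,z}(f_0)=\frac{\tau(m)^\alpha}{c_*\delta}\,Z_{m,z}(\mathcal Tf_0).
\]

\begin{lemma}\label{lem-crit}
Let $\|f_0\|_\infty\le2\eps$, and suppose that $Y_{m,z}(f_0)\le1$ for all $z$ and
all $m<2N^2$. Then $f=\mathcal Tf_0$ satisfies \eqref{decay}, and hence solves
\eqref{nonlinear}.
\end{lemma}

\begin{proof}
First let $N<\infty$ and $t\ge2N^2$. For $s\in(N^2-1,N^2)$ write
\[
f(t)=\G^{t-s}f(s)+(\G*g)(t),\qquad g=\mathbf 1_{(s,\infty)}\mathcal N(f).
\]
On $(s,\infty)$ we have $\tau=N^2$. Since $\|\cdot\|_2\le N^{3/2}\|\cdot\|_\infty$,
\eqref{Nprop} gives $\|\tau^\alpha\nu^{-1}g\|_\X\lesssim\delta^2N^{3/2-2\alpha}
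\le\delta^2N^{1/8}$. By \eqref{L2a} and \eqref{duh},
\[
\|f(t)\|_{\uloc}\lesssim N^{-3/2}\|f(s)\|_{L^2}+\delta^2N^{-2\alpha}.
\]
The average in $s$ of the first term is at most
$\max_zZ_{N^2-1,z}(f)\le c_*\delta N^{-2\alpha}$.

Thus, for every $N\le\infty$, we have
$\tau(m)^\alpha Z_{m,z}(f)\lesssim c_*\delta+\delta^2$ for all $m$ and $z$. Then
\eqref{upinf} and \eqref{Nprop} give
$\tau^\alpha\|f\|_\infty\le C(\eps+\delta^2+c_*\delta)$, with $C$ independent of
$c_*$. We fix $c_*=1/(2C)$ and use \eqref{small}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec-proof}

\subsection{Concentration of the truncated solution}

We need random data with a general correlation length $L\in\mathbb N$. When
$N<\infty$ we only allow $L=1$. An \emph{$L$-field} is a random function of the
form
\[
f_0(Ln+y,\xi)=\Psi'\big((V_{n+i})_{|i|_\infty\le r+5},\,y,\,\xi\big),\qquad
y\in[0,L)^3,
\]
where $V=(V_n)$ is i.i.d., $\Psi'$ is Borel, $w|\Psi'|\le2\eps$ everywhere, and
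$\E\int_{[0,L)^3}\Pz f_0\,dx=0$. We regard $V_n$ as attached to the
\emph{$L$-cell} $L(n+[0,1)^3)$. The datum \eqref{data} is a $1$-field.

Below, $V^{(n)}$ denotes an arbitrary configuration that agrees with $V$ except
at the site $n$. We use the Efron--Stein inequality and its exponential version
\cite{BLM} in the following form.

\begin{lemma}\label{lem-BLM}
Let $Z$ be a bounded measurable function of countably many independent
variables. Suppose that $\sum_n|Z(V^{(n)})-Z(V)|^2\le v$ for every $V$ and every
choice of the $V^{(n)}$. Then $\operatorname{Var}Z\le v$, and
$\Prob(Z>\E Z+s)\le e^{-s^2/(4v)}$ for $s>0$.
\end{lemma}

The cited inequalities concern finitely many variables. In the countable case,
the conditional expectations of $Z$ given finitely many variables satisfy the
same hypothesis by Jensen's inequality, and they converge to $Z$ almost surely.

The following deterministic estimate supplies the hypothesis. Its proof is given
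in Section \ref{sec-sens}.

\begin{proposition}\label{prop-sens}
There is $p_0=p_0(\alpha)\ge6$ with the following property. For an $L$-field
$f_0=f_0(V)$, let $h_n=\mathcal Tf_0(V^{(n)})-\mathcal Tf_0(V)$. Then, for all
configurations and all $(t,x,\xi)$,
\begin{equation}\label{sens}
\Big(\sum_n|wh_n|^2\Big)^{1/2}\lesssim\eps L^{p_0}\tau^{-3/4}.
\end{equation}
If $L=1$, then also
\begin{equation}\label{sens2}
\Big(\sum_n\big|w\,(h_n-\G^th_n(0))\big|^2\Big)^{1/2}
\lesssim\delta\eps\,\tau^{-\alpha-1/16}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop-conc}
Let $q=\lceil2p_0/\kappa\rceil$. There is $c_1>0$ such that every $L$-field
satisfies
\[
\Prob\big(Y_{m,z}(f_0)>\tfrac18\big)\le e_m:=\exp\big(-c_1\lambda^2\tau(m)^\kappa\big)
\qquad\text{whenever }\tau(m)\ge L^q .
\]
\end{proposition}

\begin{proof}
Let $f=\mathcal Tf_0$. By translation invariance, $\E f_0$ and $\E\mathcal N(f)$
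are $L$-periodic. Both satisfy the hypothesis of \eqref{L2c} on $\T_L$. Using
\eqref{Nprop} and $\tau(s)^{-2\alpha}\le(1+t-s)\tau(t)^{-1}$, we obtain
\begin{equation}\label{mean}
\begin{gathered}
\|\G^t\E f_0\|_{\uloc}\lesssim\eps L^{3/2}e^{-ct/L^2}\lesssim\eps L^6\tau^{-1},\\
\|\G*\E\mathcal N(f)\|_{\uloc}\lesssim
\delta^2L^{3/2}\int_0^te^{-c(t-s)/L^2}\tau(s)^{-2\alpha}ds
\lesssim\delta^2L^6\tau^{-1}.
\end{gathered}
\end{equation}
The sum of these two functions is $\E f$. By \eqref{sens} and Lemma
\ref{lem-BLM}, $\operatorname{Var}f(t,x,\xi)\lesssim
w^{-2}\eps^2L^{2p_0}\tau^{-3/2}$. Therefore
$\E Z_{m,z}(f)\lesssim(\eps+\delta^2)L^{p_0}\tau(m)^{-3/4}$. As
$L^{p_0}\le\tau(m)^{\kappa/2}$, \eqref{small} gives
\[
\E Y_{m,z}\le C(\lambda^{-1}+\delta)\le\tfrac1{16}.
\]
Since $Z_{m,z}$ is an $L^2$ norm, \eqref{sens} also yields
\[
\sum_n|Y_{m,z}(V^{(n)})-Y_{m,z}(V)|^2
\lesssim\frac{\tau(m)^{2\alpha}}{\delta^2}\sum_nZ_{m,z}(h_n)^2
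\lesssim\frac{L^{2p_0}}{\lambda^2\tau(m)^{2\kappa}}
\le\frac1{\lambda^2\tau(m)^{\kappa}} .
\]
Apply Lemma \ref{lem-BLM} with $s=1/16$.
\end{proof}

\subsection{Large boxes: proof of Theorem \ref{thm-box}}

Let $\mathcal G$ be the event that $Y_{m,z}(f_0[X])\le1$ for all $z$ and all
$m<2N^2$. For these $m$ we have $\tau(m)\ge\max\{1,(1+m)/2\}$. Proposition
\ref{prop-conc} with $L=1$ gives, for $\lambda_0$ large,
\[
\Prob(\mathcal G^c)\le N^3\sum_{m<2N^2}e_m\le N^3e^{-c_1\lambda^2/2}.
\]
On $\mathcal G$, Lemma \ref{lem-crit} shows that $f=\mathcal Tf_0[X]$ solves
\eqref{nonlinear} and satisfies \eqref{decay}. The mean of
$\mathcal Tf_0[X]-\G^tf_0[X]$ is bounded by the second line of \eqref{mean}, and
its variance by \eqref{sens2} and Lemma \ref{lem-BLM}. This proves
\eqref{linapprox}.

It remains to prove \eqref{expdecay}. The integral $\int_{\T_N}\Pz f\,dx$ is
conserved. By \eqref{decay} at $t=N^2$, the parameters of $\M_b$ are within
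$C\delta N^{-2\alpha}$ of those of $\M$. Since $\theta<1/4$, the steady solution
$f_b=(\M_b-\M)/\sqrt\M$ satisfies $\|f_b\|_\infty\lesssim\delta N^{-2\alpha}$. In
particular \eqref{expdecay} holds for $t\le N^2$.

Put $h(t)=f(N^2+t)-f_b$. It solves the linearized equation with source
$g=\Gamma(h+2f_b,h)$, and
\[
\int_{\T_N}\Pz h(0)\,dx=0,\qquad \|h(0)\|_p\lesssim\delta N,\qquad
\|\nu^{-1}g\|_p\lesssim\delta N^{-2\alpha}\|h\|_p\qquad(p=2,\infty).
\]
We use Lemma \ref{lem-up} with $b=e^{-c't/N^2}$ and $c'$ small. By \eqref{L2c} and
\eqref{L2b},
\[
\sup_{t\le T}\|h\|_{L^2}/b\lesssim\delta N+\delta N^{1-2\alpha}[h]_2 .
\]
So \eqref{up2} gives $[h]_2\lesssim\delta N$, and then \eqref{upinf} gives
$[h]_\infty\lesssim\delta N$, uniformly in $T$. \hfill$\square$

\subsection{The whole space: proof of Theorem \ref{thm-space}}

Here $N=\infty$ and $\tau=1+t$.

\smallskip\noindent\textbf{Step 1: Local tests and scales.}
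Define
\[
Y^*_{m,z}(f_0)=Y_{m,z}\big(f_0\mathbf 1_{|x-z|<R_m}\big).
\]
If $\|f_0\|_\infty\le2\eps$, Lemmas \ref{lem-loc} and \ref{lem-trunc} give
\begin{equation}\label{Yloc}
|Y_{m,z}(f_0)-Y^*_{m,z}(f_0)|\le C\lambda^{-1}(1+m)^\alpha e^{-m}\le\tfrac18 .
\end{equation}
Since $R_m^{3/2}\lesssim(1+m)^3$, \eqref{lip} gives
\begin{equation}\label{Ylip}
|Y^*_{m,z}(f_0)-Y^*_{m,z}(f_0')|\lesssim\delta^{-1}(1+m)^3\|f_0-f_0'\|_\infty .
\end{equation}
Let $T_0=0$ and $L_0=1$. Let $T_1$ be a power of $2$, and for $j\ge1$ put
$T_{j+1}=T_j^{3q}$ and $L_j=T_j^3$. We fix $T_1$ so large that for all $j\ge0$
\begin{equation}\label{scales}
T_{j+1}\ge L_j^q,\qquad 2L_j\text{ divides }L_{j+1},\qquad
R_m+(r+6)L_j\le\tfrac14L_{j+1}\quad\text{for }m<T_{j+1}.
\end{equation}
Set $\sigma_j=\exp\big(-c_1\lambda^2(1+T_j)^\kappa/10\big)$, so that
$e_m\le\sigma_j^{10}$ for $m\ge T_j$. Since $T_{j+2}\le(T_1+T_j)^{9q^2}$, we may
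take $\lambda_0$ so large that
\begin{equation}\label{sigma}
\sum_{i\ge j}\sigma_i\le2\sigma_j,\qquad T_{j+2}^{10}\,\sigma_j\le\lambda^{-1}
\qquad\text{for all }j\ge0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: The induction hypothesis.}
We construct i.i.d.\ families $V^j$, attached to the $L_j$-cells, and
configurations $X^j=\Theta_j(V^j)$, starting from $V^0=X^0=X$. The map
$\Theta_j$ will commute with translations by $L_j\Z^3$. The value $X^j_n$ will
depend only on the variables within $5$ cells, in each coordinate direction, of
the $L_j$-cell containing $n$.

Choose bounded functions $\chi_0^*,\dots,\chi_4^*$, supported in $|\xi|\le1$,
with $\int\chi_i^*\chi_l\,d\xi=1$ for $i=l$ and $0$ otherwise. Put
\[
\psi_j=\sum_{i=0}^4\chi_i^*\;L_j^{-3}\,\E\int_{[0,L_j)^3}\int_{\R^3}
f_0[X^j]\chi_i\,d\xi\,dx,\qquad f_0^j=f_0[X^j]-\psi_j .
\]
Our induction hypothesis is that $\|\psi_j\|_\infty\le\eps$, so that $f_0^j$ is
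an $L_j$-field, and that
\begin{equation}\label{IH}
\Prob\big(Y^*_{m,z}(f_0^j)>\tfrac12\big)\le2e_m
\qquad\text{for all }z\text{ and }T_j\le m<T_{j+1}.
\end{equation}
For $j=0$ we have $\psi_0=0$, and \eqref{IH} follows from Proposition
\ref{prop-conc} and \eqref{Yloc}.

\smallskip\noindent\textbf{Step 3: Resampling at scale $j$.}
Let $\ell=L_{j+1}/2$. For $i\in\Z^3$, let $U_i$ be the collection of the
variables $V^j_n$ in the block $\ell(i+[0,1)^3)$. Let $E_i^j$ be the set of
configurations $V^j$ for which
\[
Y^*_{m,z}(f_0^j)>\tfrac12\quad\text{for some }T_j\le m<T_{j+1}
\text{ and some }z\in\Z^3\cap\ell\big(i+[\tfrac12,\tfrac32)^3\big).
\]
These sets are translates of each other. By \eqref{scales}, $E^j_i$ depends only
on the eight blocks $i+\{0,1\}^3$. By \eqref{IH} and \eqref{sigma}, its
probability is at most $2T_{j+1}^{10}\sigma_j^{10}<(\sigma_j/8)^8$.

We apply Lemma \ref{lem-resample} with $\sigma=\sigma_j$, adjoining a sequence of
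independent copies of $V^j$. Let $V^{j+1}_n$ consist of all the variables of
$V^j$ and of these copies in the $n$-th $L_{j+1}$-cell. Then $V^{j+1}$ is i.i.d.,
and the lemma provides a new configuration $\widetilde V^j=\Phi_j(V^{j+1})$ that
almost surely lies in none of the $E^j_i$. Define
\[
X^{j+1}=\Theta_j(\widetilde V^j),\qquad\Theta_{j+1}=\Theta_j\circ\Phi_j .
\]
Since $6L_j\le\ell$, the value $X_n^{j+1}$ depends on $\widetilde V^j$ only in the
$27$ blocks around $n$. By part (a) of the lemma, it depends on $V^{j+1}$ only
within $8$ blocks of $n$. So $\Theta_{j+1}$ has the required range, and it
commutes with translations by $L_{j+1}\Z^3$. By part (c),
\begin{equation}\label{change}
\Prob(X^{j+1}_n\ne X^j_n)\le27\sigma_j,\qquad
\|\psi_{j+1}-\psi_j\|_\infty\lesssim\eps\sigma_j .
\end{equation}
For the second bound, note that $\E f_0[X^j]$ is $L_j$-periodic, so both averages
may be taken over $[0,L_{j+1})^3$. Summing \eqref{change} over the steps made so
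far, we get $\|\psi_{j+1}\|_\infty\le C\eps\sigma_0\le\eps$.

We now verify \eqref{IH} for $j+1$. Let $T_{j+1}\le m<T_{j+2}$. Because
$T_{j+1}\ge L_j^q$, Proposition \ref{prop-conc} applies to the \emph{previous}
field $f_0^j$. With \eqref{Yloc} it gives
$\Prob(Y^*_{m,z}(f_0^j)>\frac14)\le e_m$. This event depends on at most
$CT_{j+2}^6$ blocks. By part (d) of the lemma and \eqref{sigma},
\[
\Prob\big(Y^*_{m,z}(f_0[X^{j+1}]-\psi_j)>\tfrac14\big)
\le(1-\sigma_j)^{-CT_{j+2}^6}e_m\le2e_m .
\]
By \eqref{Ylip} and \eqref{change}, replacing $\psi_j$ with $\psi_{j+1}$ changes
$Y^*_{m,z}$ by at most $C\lambda^{-1}T_{j+2}^3\sigma_j\le\frac14$. This closes the
induction.

\smallskip\noindent\textbf{Step 4: Passage to the limit.}
Later steps do not undo earlier ones. Indeed, for $J>j$,
\[
X^J=\Theta_j\big(\Phi_j\circ\Phi_{j+1}\circ\dots\circ\Phi_{J-1}(V^J)\big).
\]
The set $\Phi_j^{-1}(E_i^j)$ is null and depends on finitely many sites. By parts
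(a) and (d) of Lemma \ref{lem-resample}, the same is true of its successive
preimages under $\Phi_{j+1},\dots,\Phi_{J-1}$. The cubes
$\ell(i+[\frac12,\frac32)^3)$ cover $\R^3$. Hence, almost surely,
\begin{equation}\label{persist}
Y^*_{m,z}(f_0[X^J]-\psi_j)\le\tfrac12
\qquad\text{for all }J>j,\text{ all }z,\text{ and }T_j\le m<T_{j+1}.
\end{equation}
By \eqref{change} and the Borel--Cantelli lemma, each $X_n^J$ is eventually equal
to some $\widetilde X_n$, and $\psi_j$ converges to some $\psi$. Moreover
\[
\Prob(\widetilde X_n\ne X_n)\le54\sigma_0,\qquad
\|\psi-\psi_j\|_\infty\lesssim\eps\sigma_j ,
\]
which gives the two bounds in the theorem. Each $Y^*_{m,z}$ involves finitely
many sites, so \eqref{persist} holds with $\widetilde X$ in place of $X^J$. By
\eqref{Ylip}, \eqref{Yloc} and \eqref{sigma},
\[
Y_{m,z}(f_0[\widetilde X]-\psi)
\le\tfrac12+C\lambda^{-1}T_{j+1}^3\sigma_j+\tfrac18\le1
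\qquad\text{for }T_j\le m<T_{j+1}.
\]
This covers all $m$ and $z$, and Lemma \ref{lem-crit} gives the global solution.
If $\M+\sqrt\M\,\Psi\ge0$, then $F(0)\ge0$, because $\psi$ vanishes for $|\xi|>1$
and $\sqrt\M\ge2\eps$ for $|\xi|\le1$.

To make the law translation invariant, choose offsets $o_j$ uniformly in
$\Z^3/L_j\Z^3$, with $o_{j+1}\equiv o_j$ modulo $L_j$, independently of everything
else. Run the construction on the grids $o_j+L_j\Z^3$. This changes neither the
$\psi_j$ nor the estimates. The law of $(X,X^J)$ is now the average of an
$L_J$-periodic law over all its translates. It is therefore invariant under
$\Z^3$, and so is the law of $(X,\widetilde X)$. \hfill$\square$

\subsection{Proofs of Theorem \ref{thm-response} and Proposition \ref{prop-nec}}

\begin{proof}[Proof of Theorem \ref{thm-response}]
The equation for $h^b$ is
\[
h^b=\G^th_0+\G*\big(2\Gamma(f,h^b)+\Gamma(h^b,h^b)\big),
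\]
and $h^a$ solves the same equation with $f=0$. By \eqref{Gamma} and
\eqref{decay},
\[
\|\tau^\alpha\nu^{-1}\Gamma(f,h)\|_\X\lesssim\delta\|h\|_\X,\qquad
\|\tau^\alpha\nu^{-1}\Gamma(h,h')\|_\X\lesssim\|h\|_\X\|h'\|_\X .
\]
Proposition \ref{prop-lin} and the contraction principle give both solutions in a
ball $\|h\|_\X\le C\eps_1$. Their difference is $\G*g$, where
$g=2\Gamma(f,h^b)+\Gamma(h^a+h^b,h^b-h^a)$. With
$A=\|\tau^\alpha\nu^{-1}g\|_\X<\infty$ we have
\[
A\lesssim\delta\eps_1+\eps_1\|h^b-h^a\|_\X\lesssim\delta\eps_1+\eps_1A .
\]
Thus $A\lesssim\delta\eps_1$, and \eqref{duh} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-nec}]
Let $t=C_2\lambda^{1/\alpha}$ with $C_2$ a large constant; then $1+t\le N^2$.
Suppose that $f$ is a solution satisfying \eqref{decay}, and that for some $z$ we
have $X_n=1$ on all cells meeting $\{|x-z|<R_t\}$. The function $\eps\sqrt\M$ is a
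steady solution, and Lemma \ref{lem-loc} applies to $h=f-\eps\sqrt\M$. It gives
\[
\|f(t)\|_{L^2(I_z\times\R^3)}\ge\eps-C\eps e^{-t}\ge\eps/2 .
\]
But \eqref{decay} bounds this norm by $C\delta t^{-\alpha}=CC_2^{-\alpha}\eps$,
a contradiction. So \eqref{decay} fails as soon as $X_n=1$ throughout a cube of
side $\ell=2\lceil R_t\rceil+2$. Here $\ell^3\lesssim\lambda^{6/\alpha}\le\lambda^9$.
The probability that there is no such cube is at most
$\exp(-2^{-\ell^3}\lfloor N/\ell\rfloor^3)$, and this is at most $e^{-N}$ for
$N\ge\exp(C\lambda^9)$.
\end{proof}

\subsection{The sensitivity estimate}\label{sec-sens}

We now prove Proposition \ref{prop-sens}. Fix $V$ and the $V^{(n)}$, and put
$f=\mathcal Tf_0(V)$. It suffices to sum over an arbitrary finite set of sites,
with constants independent of that set. For real coefficients $c=(c_n)$ on this
set with $\sum c_n^2\le1$, let $h_c=\sum_nc_nh_n$. Define
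\[
D=\sup_c\|h_c\|_\X,\qquad
H(t)=\sup_c\|h_c(t)\|_\infty=\sup_{x,\xi}\Big(\sum_n|wh_n|^2\Big)^{1/2}.
\]
Then $H\le D\tau^{-3/4}$, so we must bound $D$.

The function $h_n(0)$ is supported in a cube of side $(2r+11)L$, and
$\|h_n(0)\|_\infty\le4\eps$. These cubes have bounded overlap. Together with
\eqref{lip}, this gives
\begin{equation}\label{single}
\|h_c(0)\|_\infty\lesssim\eps,\qquad\|h_c(0)\|_2\lesssim\eps L^{3/2},\qquad
\|h_n\|_\X\lesssim\eps L^{3/2}.
\end{equation}
In particular $D$ is finite.

\smallskip\noindent\textbf{Step 1: The equation for $h_c$.}
We have $h_c=\G^th_c(0)+\G*g_c$, where
\[
g_c=\Gamma\Big[\sum_nc_nP_n\Big],\qquad
P_n=\Pi(f+h_n)\otimes\Pi(f+h_n)-\Pi f\otimes\Pi f .
\]
Write $w_i=w(\xi_i)$ and $y_i=w_if(\xi_i)/a$ for $i=1,2$. Then
$w_1w_2\,\Pi f(\xi_1)\Pi f(\xi_2)=a^2\phi(y_1)\phi(y_2)$. The first and second
derivatives of $\phi(y_1)\phi(y_2)$ are bounded. Taylor's formula therefore gives
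\begin{align}
w_1w_2|P_n|&\lesssim a\sum_{i=1,2}|w_ih_n(\xi_i)|,\label{taylor1}\\
w_1w_2P_n&=a\sum_{i=1,2}\beta_i\,w_ih_n(\xi_i)
+O\Big(\sum_{i=1,2}|w_ih_n(\xi_i)|^2\Big).\label{taylor2}
\end{align}
The coefficients $\beta_1=\phi'(y_1)\phi(y_2)$ and $\beta_2=\phi(y_1)\phi'(y_2)$
are bounded and \emph{do not depend on $n$}. We can thus sum \eqref{taylor2}
against $c_n$ before taking absolute values. For the remainder, the
Cauchy--Schwarz inequality gives
\[
\sum_n|c_n|\,|wh_n|^2\le H(t)\Big(\sum_nc_n^2|wh_n|^2\Big)^{1/2}.
\]
For each $\xi$ and for $p=2,\infty$, the last square root has $L^p_x$ norm at most
$\max_n\|h_n\|_p$. By \eqref{Gamma},
\[
\|\nu^{-1}g_c\|_p\lesssim\delta\tau^{-\alpha}\|h_c\|_p+H(t)\max_n\|h_n\|_p .
\]
With \eqref{single} and Proposition \ref{prop-lin}, we arrive at
\begin{equation}\label{key}
\begin{gathered}
\sup_c\|\tau^\alpha\nu^{-1}g_c\|_\X\lesssim\delta D+\eps L^{3/2}\sup_t\tau^\alpha H,\\
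D\lesssim\eps L^{3/2}+\delta D+\eps L^{3/2}\sup_t\tau^\alpha H .
\end{gathered}
\end{equation}

\smallskip\noindent\textbf{Step 2: The case $L=1$.}
Since $\tau^\alpha H\le D$, \eqref{key} gives $D\lesssim\eps$, which is
\eqref{sens}. It then gives $\|\tau^\alpha\nu^{-1}g_c\|_\X\lesssim\delta\eps$. By
\eqref{duh} and a supremum over $c$, we obtain \eqref{sens2}.

\smallskip\noindent\textbf{Step 3: The case $L\ge2$.}
Now $N=\infty$, and $\eps L^{3/2}$ need not be small. Put $T_*=L^{3/(2\kappa)}$.
For $t\ge T_*$,
\begin{equation}\label{late}
L^{3/2}\tau^\alpha H(t)\le L^{3/2}\tau^{-\kappa}D\le D .
\end{equation}
For earlier times we use locality. By \eqref{taylor1} and the Cauchy--Schwarz
inequality, $\|\nu^{-1}g_c\|_\infty\lesssim\delta H$. We apply \eqref{upinf} to
$h_c$ with $b=1$, take the supremum over $c$, and absorb the source term:
\[
\sup_{t\le T_*}H\lesssim\eps+\sup_{m\le T_*,\,z}\ \sum_nZ_{m,z}(h_n).
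\]
Let $T=T_*+1$, and let $d_n$ be the distance from $z$ to the cube supporting
$h_n(0)$. There are $O((1+d)^3)$ sites with $d_n\le d$. If $d_n\le2C_1T^2$ we use
$Z_{m,z}(h_n)\lesssim\eps L^{3/2}$, from \eqref{single}. Otherwise Lemma
\ref{lem-loc} gives $Z_{m,z}(h_n)\lesssim\eps e^{-d_n/(2T)}$. Hence
\begin{equation}\label{early}
\sup_{t\le T_*}H\lesssim\eps L^{3/2}T_*^6 .
\end{equation}
Inserting \eqref{late} and \eqref{early} in \eqref{key}, we find
\[
D\lesssim\eps L^{3/2}+(\delta+\eps)D+\eps^2L^3T_*^7 .
\]
So $D\lesssim\eps L^{p_0}$ with $p_0=3+21/(2\kappa)$. This proves Proposition
\ref{prop-sens}. \hfill$\square$

\appendix

\section{Local resampling}\label{sec-app}

The scheme below fixes the variables one color class at a time while
controlling conditional probabilities. It is taken from the deterministic
algorithm in \cite{FG}. We choose the values by rejection sampling in order to
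obtain properties (c) and (d).

\begin{lemma}\label{lem-resample}
Let $U=(U_i)_{i\in\Z^3}$ be i.i.d.\ in a standard Borel space, and let
$0<\sigma<1$. Let $E_0$ be a measurable set of configurations that depends only on
the sites $\{0,1\}^3$, with $\Prob(U\in E_0)<(\sigma/8)^8$, and let $E_i$ be its
translates. Let $U^0=U,U^1,U^2,\dots$ be independent copies of $U$. There is a
measurable map $\Phi$, commuting with translations by $2\Z^3$, such that
$\widetilde U=\Phi(U^0,U^1,\dots)$ satisfies:
\begin{enumerate}
\item[(a)] $\widetilde U_i$ depends only on the $U^k_{i'}$ with $k\ge0$ and
$|i'-i|_\infty\le7$;
\item[(b)] almost surely $\widetilde U\notin E_i$ for all $i$;
\item[(c)] $\Prob(\widetilde U_i\ne U_i)\le\sigma$;
\item[(d)] $\Prob(\widetilde U\in E)\le(1-\sigma)^{-d}\,\Prob(U\in E)$ for every
measurable set $E$ that depends on at most $d$ sites.
\end{enumerate}
\end{lemma}

\begin{proof}
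Let $\pi$ be the law of $U_i$, and choose $p>0$ with
$\Prob(U\in E_0)\le p<(\sigma/8)^8$. Color $\Z^3$ by its eight classes modulo $2$.
Each $E_i$ involves exactly one site of each color, and each site is involved in
eight of the $E_i$. We define $\widetilde U$ in eight rounds, one for each color.

Let $p_i^l$ be the probability of $E_i$ when the sites of the first $l$ colors
carry their values $\widetilde U$ and the other sites are integrated against
$\pi$. We show that almost surely
\begin{equation}\label{inv}
p_i^l\le p\,(8/\sigma)^l\qquad\text{for all }i .
\end{equation}
This holds for $l=0$. Assume it for $l$, and consider a site $n$ of color $l+1$.
Call a value at $n$ acceptable if it makes \eqref{inv} true with $l+1$ for the
eight sets $E_i$ involving $n$. This condition depends only on values already
chosen at distance $1$ from $n$. By Markov's inequality, the unacceptable values
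have $\pi$-measure at most $8\cdot\sigma/8=\sigma$. Let $\widetilde U_n$ be the
first acceptable term of $U^0_n,U^1_n,\dots$, or $U_n^0$ if there is none, which
happens with probability zero. Then \eqref{inv} holds for $l+1$.

Properties (a) and (c) follow from the construction. Since $p_i^8$ is the
indicator of $\widetilde U\in E_i$ and $p(8/\sigma)^8<1$, we get (b).

Finally, conditionally on the earlier rounds, the values chosen in one round are
independent, and each has density at most $(1-\sigma)^{-1}$ with respect to
$\pi$. Integrate the indicator of $E$ over the last color, then over the one
before it, and so on. Each of the $d$ sites costs one factor $(1-\sigma)^{-1}$,
which proves (d).
\end{proof}

\end{document}
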